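\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\oB}{\overline{B}}
\newcommand{\tO}{\widetilde{\Omega}}
\newcommand{\tv}{\widetilde{v}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}
\title[Sharp well-posedness for reaction-interface systems]{Sharp well-posedness for reaction-interface systems in any space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the free boundary problem $V=a-bv$, $v_t=g({\bf 1}_{\Omega(t)},v)$, which describes waves in an excitable medium. For initial interfaces of non-zero speed, Chen, Ninomiya and Wu proved global existence and uniqueness on the line, with finitely many interfaces and a Lipschitz initial function. We prove global existence, uniqueness and Lipschitz dependence on the data in every dimension and for every regular open initial set. The initial function only needs to have pointwise H\"older constants of exponent $1/2$ bounded by an explicit number $K_*$. Both the exponent and the number are optimal: above $K_*$ an interface can stop in finite time, and even classical solutions are not unique. For merely continuous data we construct a global solution and show that it is unique if and only if none of its interfaces stops.
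\end{abstract}

\maketitle

\section{Introduction}

A wave in an excitable medium has a front, where the medium becomes excited, and a back, where it returns to rest. When these layers are thin, they can be treated as interfaces whose speed is set by a slow recovery variable (see, e.g., \cite{TK}). Two fronts or two backs that meet disappear together. A theory of such interface problems must therefore continue solutions past collisions. It must also deal with a speed that has no fixed sign.

Chen, Kohsaka and Ninomiya \cite{CKN} proposed the FitzHugh--Nagumo type system
\begin{equation}\label{RD}
u_t=\Delta u+\frac1{\ep^2}\Big(u(1-u)\big(u-\tfrac12+\ep\alpha\big)-\ep\beta v\Big),\qquad
v_t=g(u,v):=g_1u-\frac{g_2v}{g_3v+g_4},
\end{equation}
with positive parameters. Formally, as $\ep\downarrow0$, $u$ tends to the characteristic function of an excited region $\Omega(t)$. The outer normal velocity $V$ of $\partial\Omega(t)$ is $W(v):=a-bv$ minus the curvature, where $a,b>0$. This paper concerns the first-order problem
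\begin{equation}\label{SLP}
\begin{cases}
V=W(v),& x\in\partial\Omega(t),\ t>0,\\
v_t=g({\bf 1}_{\Omega(t)},v),& x\in\R^n,\ t>0.
\end{cases}
\end{equation}
For $n=1$ this is exactly the limit problem of \eqref{RD}. For $n\ge2$ it is that problem with the curvature omitted; we make no claim about the motion with curvature. Throughout the paper we assume
\begin{itemize}
\item[{\bf(A)}] $g_1g_3>g_2$.
\end{itemize}

The closest earlier result, and the strongest one for \eqref{SLP} that we know, is due to Chen, Ninomiya and Wu \cite[Theorem 2.5]{CNW}. They take $n=1$, a finite union $\Omega_0$ of bounded intervals, and a bounded Lipschitz function $v_0\ge0$ with $W(v_0)\neq0$ on $\partial\Omega_0$. They obtain a unique global weak solution in a class where $\partial\Omega$ is Lipschitz, $v$ is Lipschitz in $x$, and $W(v)\ne0$ on the interfaces. Its long-time behavior is studied in \cite{CNW2}. Before that, Chen and Gao \cite{CG} had treated a related one-dimensional problem with nucleation, and had found that an interface of zero initial speed can make it ill-posed. When $v$ diffuses, results are available in higher dimensions: see \cite{Chen,GGI,SS} for existence and the singular limit, and \cite{BCLM} for global uniqueness when the speed is positive. These works use the smoothing effect of the equation for $v$, which \eqref{SLP} lacks.

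We extend the theorem of \cite{CNW} to all dimensions and all regular open sets $\Omega_0$. Uniqueness is proved without any a priori condition on the regularity of the interface or on the vanishing of its speed, and it comes with a Lipschitz stability estimate. We also determine how regular $v_0$ has to be. Put
\begin{equation}\label{Kstar}
v_*:=\frac ab,\qquad \gamma:=\min\{-g(0,v_*),\,g(1,v_*)\}>0,\qquad K_*:=\sqrt{\frac{8\gamma}{b}}.
\end{equation}
Lipschitz continuity can be replaced by pointwise H\"older continuity with exponent $1/2$ and constant $K_*$, and no larger constant will do.

The following informal computation explains the threshold. Suppose that a front moves to the right through a region where $v=v_0(x)-\gamma t$. Its arrival time $T$ at the point $x=2b\gamma s$ satisfies
\[
\frac{dT}{ds}=\frac{2}{T-U(s)},\qquad U(s):=\frac{v_0(2b\gamma s)-v_*}{\gamma}.
\]
This is the Loewner equation on the real line, and the front stops when $U$ catches up with $T$. Following work of Marshall and Rohde \cite{MR}, Lind \cite[Lemma 1]{Lind} showed that this requires the $1/2$-H\"older constant of $U$ to be at least $4$, which corresponds to $K_*$ for $v_0$. The last step in the proof of Proposition~\ref{prop:nondeg} adapts her argument, and our counterexample is modeled on the self-similar examples of \cite{KNK,Lind}.

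To use this observation we need a construction that does not follow collisions one at a time. We number the waves by a phase function, an idea familiar from Winfree's work \cite{Winfree}, and determine their arrival times in succession. Arrival times were used for this model in \cite{NW,CNW}. Here they are minimal time functions in the sense of control theory \cite{BCD}. Uniqueness follows from comparison with time-shifted copies of the interfaces, in the spirit of \cite{FM}. The proofs do not rely on results from these references.

Section~\ref{sec:results} contains the definitions and the theorems, and Section~\ref{sec:solutions} their proofs. Three technical lemmas are proved in the Appendix.

\section{Main results}\label{sec:results}

We study \eqref{SLP}, for any $n\geq1$, with the initial condition
\begin{equation}\label{ini}
\Omega(0)=\Omega_0,\qquad v(\cdot,0)=v_0 .
\end{equation}
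The hypotheses on the data are the following.
\begin{itemize}
\item[{\bf(H1)}] (Boundedness) $\Omega_0\subset\R^n$ is regular open, that is, $\Omega_0=\Int\overline{\Omega_0}$. The function $v_0\ge0$ is continuous, and $M:=\sup v_0<\infty$.
\item[{\bf(H2)}] (Non-zero initial speed) $W(v_0)\neq0$ on $\partial\Omega_0$.
\item[{\bf(H3)}] (Regularity) For every $x\in\R^n$,
\[
[v_0]_x:=\limsup_{y\to x}\frac{|v_0(y)-v_0(x)|}{|y-x|^{1/2}}\le K_* .
\]
\end{itemize}
The set $\Omega_0$ may be unbounded, may have infinitely many components, and may have a boundary of positive measure. Condition {\bf(H3)} holds, with $[v_0]_x=0$, if $v_0$ is locally H\"older continuous with an exponent larger than $1/2$, or if $n=1$ and $v_0\in H^1_{\rm loc}(\R)$.

It is convenient to treat the excited phase $1$ and the resting phase $0$ alike. Set
\[
\Omega_0^1:=\Omega_0,\qquad \Omega_0^0:=\R^n\setminus\overline{\Omega_0},\qquad W_k:=(-1)^{k+1}W\quad(k\in\Z).
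\]
Thus $W_j(v)$ is the outer normal velocity of phase $j$. By {\bf(H1)}, each of $\Omega_0^0,\Omega_0^1$ is the complement of the closure of the other, and both have boundary $\partial\Omega_0$. Superscripts of $\Omega$ are always read modulo $2$.

Let $Q_T:=\R^n\times[0,T]$ and $Q=Q_\infty:=\R^n\times[0,\infty)$. Interiors and boundaries of space-time sets are taken relative to these sets. For $0<T\le\infty$, let $X_T$ consist of the triples $(\Omega^0,\Omega^1,v)$ such that
\begin{itemize}
\item[(1)] $\Omega^0,\Omega^1$ are disjoint open subsets of $Q_T$ whose sections at $t=0$ are $\Omega^0_0,\Omega^1_0$;
\item[(2)] $v\in C(Q_T)$ and $v\ge0$;
\item[(3)] $v(x,t)=v_0(x)+\int_0^tg(u(x,s),v(x,s))\,ds$ in $Q_T$, for some $u:Q_T\to[0,1]$ which is measurable in $t$ and equals $j$ on $\Omega^j$, $j=0,1$.
\end{itemize}
The \emph{interface} is $\Gamma:=Q_T\setminus(\Omega^0\cup\Omega^1)$. It is allowed to have interior points. A triple is \emph{non-degenerate} if $W(v)\neq0$ everywhere on $\Gamma$.

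\begin{definition}\label{def:classical}
Let $(\Omega^0,\Omega^1,v)\in X_T$.

(i) For $n=1$, the triple is a \emph{piecewise classical solution} if $\Gamma$ is a locally finite union of $C^1$ curves $x=x_i(t)$ with the following properties. Each curve starts at $t=0$ and ends when, and only when, it meets another one. Until then it has one phase $\Omega^j$ on its left and the other phase on its right, and $x_i'(t)=W_j(v(x_i(t),t))$.

(ii) For any $n$, the triple is a \emph{radial classical solution} if $\Omega^1=\{|x|<\rho(t)\}$ and $\Omega^0=\{|x|>\rho(t)\}$, where $\rho>0$ is $C^1$ and $\rho'(t)=W(v(x,t))$ for $|x|=\rho(t)$.
\end{definition}

Our weak formulation is modeled on the propagation condition of Chen and Gao \cite{CG}. A \emph{cone of speed} $c\in\R$ is a set
\[
Z=\{(x,t)\ |\ t_0\le t\le t_1,\ |x-x_0|\le r(t)\},
\]
where $t_0<t_1$, and $r$ is affine with slope $c$ and positive on $[t_0,t_1]$. Its \emph{base} is $Z\cap\{t=t_0\}$.

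\begin{definition}\label{def:weak}
A triple in $X_T$ is a \emph{weak solution} of \eqref{SLP}, \eqref{ini} if the following holds for $j=0,1$.
\begin{itemize}
\item[{\bf(C)}] If $Z\subset Q_T$ is a cone of speed $c$ with base in $\Omega^j$, and $W_j(v)>c$ on $Z$, then $Z\subset\Omega^j$.
\end{itemize}
The solution is \emph{global} if $T=\infty$.
\end{definition}

If {\bf(C)} fails for a cone $Z$, then $Z\setminus\Omega^j$ has a point $(x,t)$ with least $t$, and $t>t_0$. This point is a limit of points of $\Omega^j$, so it lies on $\Gamma$. We call it a \emph{first contact point}.

\begin{lemma}\label{lem:cw}
Piecewise classical solutions and radial classical solutions are weak solutions.
\end{lemma}

The proof is in the Appendix. The global weak solution of \cite{CNW} is built by joining classical solutions at finitely many annihilation times \cite[Proposition 3.14]{CNW}. It is therefore piecewise classical, and for the data considered there it is the solution given by our first theorem.

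\begin{theorem}\label{thm:main}
Under {\bf(H1)}--{\bf(H3)}, problem \eqref{SLP}, \eqref{ini} has exactly one global weak solution. This solution is non-degenerate and has the following properties.
\begin{itemize}
\item[(i)] $\Gamma\cap\{t>0\}$ is a locally finite disjoint union of graphs $t=T_k(x)$ of locally Lipschitz functions on open sets, and $|W(v(x,T_k(x)))|\,|\nabla T_k(x)|=1$ almost everywhere on these sets.
\item[(ii)] If $n=1$ and $\partial\Omega_0$ is locally finite, the solution is piecewise classical.
\end{itemize}
\end{theorem}

Data $(\tO_0,\tv_0)$ are called \emph{$\ep$-close} to $(\Omega_0,v_0)$ if they satisfy {\bf(H1)}, if $\sup|v_0-\tv_0|\le\ep$, and if, for $j=0,1$, every point of either of the sets $\Omega_0^j,\tO_0^j$ is within distance $\ep$ of a point of the other. They need not satisfy {\bf(H2)} or {\bf(H3)}.

\begin{theorem}\label{thm:stab}
Let $(\Omega^0,\Omega^1,v)$ be the solution in Theorem~\ref{thm:main}, and let $R,\tau>0$. There are $C,\ep_0>0$ such that, for $0<\ep\le\ep_0$, every weak solution $(\tO^0,\tO^1,\tv)$ on $Q_\tau$ with $\ep$-close data satisfies
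\begin{equation}\label{stab}
\max_{0\le t\le\tau}|v(x,t)-\tv(x,t)|+\int_0^\tau\big|{\bf 1}_{\Omega^1}-{\bf 1}_{\tO^1}\big|(x,t)\,dt\le C\ep\qquad\text{for all }|x|\le R .
\end{equation}
\end{theorem}

The next theorem shows that the constant in {\bf(H3)} is optimal for all values of the parameters.

\begin{theorem}\label{thm:sharp}
Let $n\geq1$ and $K>K_*$. There are a ball $\Omega_0$ and a function $v_0$ satisfying {\bf(H1)}, {\bf(H2)} and
\[
|v_0(x)-v_0(y)|\le K|x-y|^{1/2}\qquad(x,y\in\R^n),
\]
for which \eqref{SLP}, \eqref{ini} has two different radial classical solutions on some $Q_T$, and at least two global weak solutions.
\end{theorem}

Without {\bf(H3)} existence still holds, and the stopping of an interface is the only obstruction to uniqueness.

\begin{theorem}\label{thm:criterion}
Assume {\bf(H1)}. Assume also either {\bf(H2)}, or that $n=1$ and $\partial\Omega_0$ is locally finite. Then there is a global weak solution with the following properties.
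\begin{itemize}
\item[(i)] Its interface meets every line $\{x\}\times[0,\infty)$ in a locally finite set.
\item[(ii)] It is the only global weak solution if and only if it is non-degenerate.
\end{itemize}
\end{theorem}

\begin{remark}
Let $n=1$, let $\partial\Omega_0$ be locally finite, and assume {\bf(H1)} and {\bf(H3)}. By Theorems~\ref{thm:main} and \ref{thm:criterion}, a global weak solution always exists, and it is unique exactly when {\bf(H2)} holds. Examples of non-uniqueness with zero initial speed were given in \cite{CG} and \cite[Remark 3.11]{CNW}.
\end{remark}

\section{Weak solutions and classical solutions}\label{sec:solutions}

This section has four parts. We construct a global solution, show that it is non-degenerate under {\bf(H2)} and {\bf(H3)}, deduce uniqueness and stability, and finally treat the degenerate case. Hypothesis {\bf(H1)} is in force throughout.

We first collect some facts about the equation for $v$. By {\bf(A)}, $|g|\le g_1$ on $[0,1]\times[0,\infty)$. Hence every triple in $X_T$ satisfies
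\begin{equation}\label{bounds}
|v_t|\le g_1,\qquad 0\le v\le M+g_1t .
\end{equation}
On $0\le v\le M'$ we have $g_v\le-\lambda$, where $\lambda:=g_2g_4/(g_3M'+g_4)^2>0$. So two solutions of $y_i'=g(u_i(t),y_i)$ with values in $[0,M']$ satisfy
\begin{equation}\label{contr}
|y_1(t)-y_2(t)|\le e^{-\lambda t}|y_1(0)-y_2(0)|+g_1\int_0^t|u_1-u_2|\,ds .
\end{equation}
For $k\in\Z$, let $\bar k\in\{0,1\}$ be its parity, and let $\Phi_k(t,w)$ solve $y'=g(\bar k,y)$, $y(0)=w\ge0$. Since $g(1,v)>0$ for $v\geq0$ and $g(0,v)<0$ for $v>0$, we have the following monotonicity property.
\begin{itemize}
\item[{\bf(M)}] The function $t\mapsto W_k(\Phi_{k-1}(t,w))$ is non-decreasing. If it is non-negative at some time, then it is positive at all later times.
\end{itemize}
Finally, for $R,\tau>0$ we set
\begin{equation}\label{cone}
\Lambda:=3a+3b\big(M+1+g_1(\tau+1)\big),\qquad
\cC:=\{(x,t)\in Q_\tau\ |\ |x|\le R+\Lambda(\tau-t)\}.
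\end{equation}
Then $|W(w)|\le\Lambda/3$ for $0\le w\le M+1+g_1(\tau+1)$.

\subsection{The global existence of weak solutions}

\begin{proposition}\label{prop:exist}
Under the hypotheses of Theorem~\ref{thm:criterion}, there is a global weak solution with property {\rm(i)} of that theorem.
\end{proposition}

The first step is to number the initial interfaces in the order in which they will pass a given point.

\begin{lemma}\label{lem:phase}
Under the hypotheses of Theorem~\ref{thm:criterion}, there is a continuous $\theta:\R^n\to\R$ such that, for all $k\in\Z$,
\[
\{k<\theta<k+1\}\subset\Omega_0^k,\qquad \partial\Omega_0=\theta^{-1}(\Z),\qquad W_k(v_0)\ge0\ \text{ on }\{\theta=k\}.
\]
\end{lemma}

\begin{proof}
If $\partial\Omega_0=\emptyset$, a constant will do. Otherwise assume {\bf(H2)}, and let $d$ be the signed distance to $\partial\Omega_0$, positive in $\Omega_0$. The continuous complex function $\zeta:=-W(v_0)-\mathrm{i}d$ has no zero. Since $\R^n$ is simply connected, $\zeta=|\zeta|e^{\mathrm{i}\pi\theta}$ with $\theta$ continuous. The identity $d=-|\zeta|\sin\pi\theta$ gives the first two properties. Where $\theta=k$, we have $W_k(v_0)=|\zeta|>0$.

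Now let $n=1$ and let $\partial\Omega_0$ be locally finite. The components of $\R\setminus\partial\Omega_0$ belong alternately to the two phases. Label one of them by its phase, and proceed to the left and to the right as follows. If a component has label $m$, its unlabeled neighbor across the endpoint $z$ receives the label $m-1$ if $W_m(v_0(z))\ge0$, and $m+1$ otherwise. Let $\theta(z)$ be the larger of the two labels. Extend $\theta$ continuously, with values in $(m,m+1)$ on each component of label $m$.
\end{proof}

Fix such a function $\theta$. By {\bf(H1)}, every point with $\theta=k$ is a limit of points with $k-1<\theta<k$, and also of points with $k<\theta<k+1$. Put
\[
E_k:=\{\theta\ge k\},\qquad S_k:=\{\theta=k\}\times\{0\}.
\]
We shall define the arrival time $T_k:\R^n\to[0,\infty]$ of the $k$-th interface, together with a function $w_k$ on
\[
A_k:=\{(x,t)\in Q\ |\ t\ge T_k(x)\}.
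\]
The function $w_k$ is the value that $v$ would take if no interface came after the $k$-th.

\begin{definition}
Given $T_{k-1}$ and $w_{k-1}$, let $\sigma_k:=W_k(w_{k-1})$ on $A_{k-1}$. A \emph{$k$-path} is a Lipschitz map $\xi:[s,t]\to\R^n$, $s\le t$, whose graph lies in $A_{k-1}\cap\{\sigma_k\ge0\}$ and which satisfies $|\xi'(r)|\le\sigma_k(\xi(r),r)$ for almost every $r$. It starts at $(\xi(s),s)$ and ends at $(\xi(t),t)$.
\end{definition}

\begin{lemma}\label{lem:T}
There are continuous functions $T_k:\R^n\to[0,\infty]$ and $w_k:A_k\to\R$, $k\in\Z$, such that $A_k\subset A_{k-1}$ and
\begin{align}
A_k&=\big(E_k\times[0,\infty)\big)\cup\{\text{ends of $k$-paths starting in $S_k$}\},\label{Ak}\\
w_k(x,t)&=\Phi_k\big(t-T_k(x),\,w_{k-1}(x,T_k(x))\big),\label{wk}
\end{align}
with $0\le w_k\le M+g_1t$, and $w_k(\cdot,0)=v_0$ on $\{T_k=0\}$. Moreover:
\begin{itemize}
\item[(i)] a $k$-path that starts in $A_k$ ends in $A_k$;
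\item[(ii)] every compact subset of $Q$ lies in $\Int A_k$ if $-k$ is large, and misses $A_k$ if $k$ is large.
\end{itemize}
\end{lemma}

\begin{proof}
{\bf Step 1: the recursion.} Fix $m\in\Z$, and start with $T_m:=0$ and $w_m(x,t):=\Phi_m(t,v_0(x))$. Let $k>m$, suppose that $T_{k-1}$ and $w_{k-1}$ have been constructed, and define $A_k$ by \eqref{Ak}. Clearly $A_k\subset A_{k-1}$. Also $S_k\subset A_{k-1}$, and $\sigma_k\geq0$ on $S_k$ by Lemma~\ref{lem:phase}.

On bounded time intervals, $k$-paths are uniformly Lipschitz. Their speed constraint can be written as $|\xi(r_2)-\xi(r_1)|\le\int_{r_1}^{r_2}\sigma_k(\xi(r),r)\,dr$, so it passes to uniform limits. Hence $A_k$ is closed, by the Arzel\`a--Ascoli theorem. By {\bf(M)}, a $k$-path can be prolonged by standing still. Thus $A_k$ is the epigraph of a lower semicontinuous function $T_k$. Using constant paths at the points where $\theta=k$, we also see that
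\begin{equation}\label{ends}
\text{every $(x,t)\in A_k$ with $\theta(x)\le k$ is the end of a $k$-path starting in $S_k$.}
\end{equation}

We check upper semicontinuity at a point $x$ with $t:=T_k(x)<\infty$. If $\theta(x)>k$, then $T_k=0$ near $x$. Otherwise \eqref{ends} applies, and $\sigma_k(x,t)\ge0$. For $h>0$, the point $(x,t+h)$ is interior to $A_{k-1}$, and $\sigma_k(x,t+h)>0$ by {\bf(M)}. A path can therefore wait at $x$ until time $t+h$, and then reach every sufficiently close point by time $t+2h$. So $T_k$ is continuous. Now \eqref{wk} defines a continuous function $w_k$ with the stated bounds and initial values.

{\bf Step 2: the limit $m\to-\infty$.} Let $\cC$ be as in \eqref{cone}, and let $B\times\{0\}$ be its section at $t=0$. If $m\le k\le\min_B\theta$, then $\cC\subset A_k$ and $w_k=\Phi_k(t,v_0)$ on $\cC$. A $k$-path ending in $\cC$ has speed less than $\Lambda$, so it lies in $\cC$. Therefore the restrictions of $A_k$ and $w_k$ to $\cC$ are determined by those of $A_{k-1}$ and $w_{k-1}$. By induction, they do not depend on $m$ once $m\le\min\{k,\min_B\theta\}$. Since $R$ and $\tau$ are arbitrary, this defines continuous functions $T_k$ and $w_k$ satisfying \eqref{Ak} and \eqref{wk} for all $k\in\Z$. We have $\cC\subset\Int A_k$ for $k<\min_B\theta$ and $\cC\cap A_k=\emptyset$ for $k>\max_B\theta$, which proves (ii).

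{\bf Step 3: proof of (i).} We may assume that the path ends at a point with $\theta<k$. Consider its first point with $\theta\le k$. This is either its starting point or a point with $\theta=k$, so it lies in $A_k$. Apply \eqref{ends} to this point and concatenate the two paths.
\end{proof}

We now define
\begin{equation}\label{canon}
\Omega^j:=\bigcup_{\bar k=j}\big(\Int A_k\setminus A_{k+1}\big),\qquad
v:=w_k\ \text{ on }\{T_k(x)\le t\le T_{k+1}(x)\},
\end{equation}
and call this triple the \emph{canonical solution}. By \eqref{wk}, the definitions of $v$ agree where these closed sets overlap. Finitely many of them cover any compact set, so $v$ is continuous. The sets $\Omega^0,\Omega^1$ are open and disjoint. Their complement $\Gamma$ is the locally finite union of the sets
\[
\Gamma_k:=\partial A_k=\{(x,T_k(x))\ |\ \theta(x)\le k,\ T_k(x)<\infty\}.
\]
Since $\{T_k=0\}=E_k$, the section of $\Omega^j$ at $t=0$ is $\Omega^j_0$. Moreover $v_t=g(\bar k,v)$ for $T_k(x)<t<T_{k+1}(x)$. Hence the triple belongs to $X_\infty$.

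\begin{lemma}\label{lem:local}
Let $(x,t)\in\Gamma_k$ and $\omega:=W_k(v(x,t))$. Then $\omega\ge0$, and the following hold.
\begin{itemize}
\item[(i)] If $(x,t)\notin S_k$, then for small $h>0$ there are points $y_h$ with $T_k(y_h)\le t-h$ and $|y_h-x|\le(\omega+o(1))h$ as $h\to0$.
\item[(ii)] If $\omega>0$, then $(x,t)\in\Int A_{k-1}\setminus A_{k+1}$. Moreover, for each $\omega'\in(0,\omega)$, the function $T_k$ is Lipschitz with constant $1/\omega'$ near $x$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{ends}, $(x,t)$ is the end of a $k$-path $\xi$ starting in $S_k$. Thus $\omega=\sigma_k(x,t)\ge0$, and (i) holds with $y_h=\xi(t-h)$.

Let $\omega>0$. On $\Gamma_{k\pm1}$ we have $W_k(v)=-W_{k\pm1}(v)\le0$, so $(x,t)\notin\Gamma_{k\pm1}$. Since the sets $A_l$ are nested, this gives the first assertion of (ii). It follows that $\sigma_k$ is defined and exceeds $\omega'$ in a neighborhood of $(x,t)$. For $y,y'$ close to $x$, the motion from $(y,T_k(y))$ straight to $y'$ with speed $\omega'$ is then a $k$-path. Lemma~\ref{lem:T}(i) gives $T_k(y')\le T_k(y)+|y-y'|/\omega'$.
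\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
Only {\bf(C)} remains to be checked. Suppose that it fails for $\Omega^j$ and a cone $Z$ of speed $c$, and let $(x,t)$ be a first contact point. Since $t>0$, we have $(x,t)\in\Gamma_k\setminus S_k$ for some $k$. Let $\omega=|W(v(x,t))|$.

Suppose first that $W_j(v(x,t))\le0$. Then $c<-\omega$. For small $h>0$, the ball $\oB(x,|c|h)\times\{t-h\}$ lies in $Z$, and hence in $\Omega^j$. It contains the point $(x,t-h)\notin A_k$ and, by Lemma~\ref{lem:local}(i), a point of $A_k$. Being connected, it meets $\Gamma_k$, which is a contradiction.

Suppose next that $W_j(v(x,t))>0$. Then $\bar k=j$ and $\omega>c^+:=\max\{c,0\}$. By Lemma~\ref{lem:local}(ii), $\Omega^j$ is contained in $A_k$ near $(x,t)$. For small $h$ there is $(y,t-h)\in Z$ with $|y-x|\le c^+h$. This point lies in $\Omega^j$, so $T_k(y)\le t-h$. Taking $\omega'\in(c^+,\omega)$, we obtain $t=T_k(x)\le t-h+c^+h/\omega'<t$, again a contradiction.
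\end{proof}

\subsection{The non-degeneracy of interfaces}

The next result is pointwise: to exclude stopping at $x$, we only need the regularity of $v_0$ at $x$.

\begin{proposition}\label{prop:nondeg}
Assume {\bf(H2)}, and let $[v_0]_x\le K_*$. Then the canonical solution satisfies $W(v(x,t))\ne0$ whenever $(x,t)\in\Gamma$.
\end{proposition}

\begin{proof}
Otherwise there is a least integer $k\ge\theta(x)$ such that $t^*:=T_k(x)$ is finite and $v(x,t^*)=v_*$. By {\bf(H2)}, $t^*>0$. We also have $T_{k-1}(x)<t^*$. Indeed, $T_{k-1}(x)=0$ if $k-1<\theta(x)$, and otherwise the inequality follows from the minimality of $k$. Fix $t_0\in(T_{k-1}(x),t^*)$. Then $T_{k-1}(y)<t_0<T_k(y)$ for $y$ near $x$.

{\bf Step 1: the H\"older constant at $x$ falls below $K_*$.} The functions $T_l$ with $l<\theta(x)$ all vanish in one neighborhood of $x$. Those with $\theta(x)\le l<k$ are Lipschitz near $x$, by the minimality of $k$ and Lemma~\ref{lem:local}(ii). Hence, as $y\to x$,
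\[
\int_0^{t_0}|{\bf 1}_{\Omega^1}(y,s)-{\bf 1}_{\Omega^1}(x,s)|\,ds\le\sum_{\theta(x)\le l<k}|T_l(y)-T_l(x)|=O(|y-x|).
\]
By \eqref{contr}, $[v(\cdot,t_0)]_x\le e^{-\lambda t_0}K_*$ for some $\lambda>0$. Since $t_0>0$, we can choose $K$ and $\gamma'\in(0,\gamma)$ with
\begin{equation}\label{choice}
e^{-\lambda t_0}K_*<K<\sqrt{8\gamma'/b}.
\end{equation}
For $y$ near $x$ and $t\ge t_0$ we have $w_{k-1}(y,t)=\Phi_{k-1}(t-t_0,v(y,t_0))$. Using \eqref{contr} again, we find $|w_{k-1}(y,t)-w_{k-1}(x,t)|\le K|y-x|^{1/2}$. Furthermore, $\sigma_k(x,t^*)=0$ and $\partial_t\sigma_k(x,t^*)\ge b\gamma$. Therefore
\begin{equation}\label{sigma}
\sigma_k(y,t^*-s)\le b\big(K|y-x|^{1/2}-\gamma's\big)
\end{equation}
for $y$ near $x$ and small $s\ge0$.

{\bf Step 2: no path reaches $(x,t^*)$.} By \eqref{ends}, there is a $k$-path $\xi$ on $[0,t^*]$ with $\xi(t^*)=x$. Define
\[
z(s):=\Big(\int_{t^*-s}^{t^*}|\xi'(r)|\,dr\Big)^{1/2}\ge|\xi(t^*-s)-x|^{1/2}.
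\]
By \eqref{sigma}, there is $s_0>0$ such that $0\le(z^2)'\le b(Kz-\gamma's)$ almost everywhere in $(0,s_0)$. In particular $z(s)\ge\gamma's/K$. So $z$ is locally Lipschitz on $(0,s_0]$, and
\begin{equation}\label{zineq}
z'\le\frac b2\Big(K-\frac{\gamma's}{z}\Big)\quad\text{a.e.},\qquad z(0)=0 .
\end{equation}
Thus $\nu:=\sup_{0<s\le s_0}z(s)/s$ belongs to $(0,bK/2]$. Inserting $s/z\ge1/\nu$ into \eqref{zineq} and integrating, we get $\nu\le\frac b2(K-\gamma'/\nu)$. It follows that
\[
K\ge\frac{2\nu}b+\frac{\gamma'}\nu\ge\sqrt{\frac{8\gamma'}b},
\]
which contradicts \eqref{choice}.
\end{proof}

On the line, non-degeneracy makes the interfaces $C^1$. The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:1d}
Let $n=1$ and let $\partial\Omega_0$ be locally finite. If the canonical solution is non-degenerate, then it is piecewise classical.
\end{lemma}

\subsection{The uniqueness and stability of weak solutions}

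\begin{proposition}\label{prop:unique}
Suppose that the canonical solution is non-degenerate. Then it satisfies the conclusion of Theorem~\ref{thm:stab}. Moreover, every weak solution on $Q_\tau$ with the same data coincides with it for $t<\tau$.
\end{proposition}

The idea is to shrink each phase of the canonical solution by shifting its interfaces in time by an amount of order $\eta(t)$. The shift changes their speed by an amount of order $\eta'$, while the error in $v$ is of order $\eta$. If $\eta'/\eta$ is large, the shrunken phases are barriers for the other solution. No modulus of continuity of $v$ in $x$ enters this comparison.

Fix $R,\tau$, take $\Lambda$ and $\cC$ from \eqref{cone}, and let $B':=\oB(0,R+\Lambda\tau+1)$. By compactness and Lemma~\ref{lem:T}(ii), there are $\delta>0$ and $N\in\mathbb N$ such that
\begin{equation}\label{delta}
|W(v)|\ge4\delta\ \text{ on }\Gamma\cap(B'\times[0,\tau+1]),\qquad
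\#\{k\ |\ 0<T_k(x)\le\tau+1\}\le N\ \text{ for }x\in B'.
\end{equation}
The constants
\[
\mu:=1+\Lambda/\delta,\qquad C_1:=1+N(1+\mu),\qquad C_2:=\delta+g_1C_1,\qquad L:=b(C_2+g_1\mu)/\delta
\]
do not depend on $\ep$. Put $t_1:=\ep/\delta$ and $\eta(t):=t_1e^{L(t-t_1)}$. We take $\ep\le1$ so small that $t_1<\tau$ and
\begin{equation}\label{small}
\mu\eta\le1,\qquad \eta'\le\tfrac12,\qquad bg_1(1+\mu)\eta<4\delta\qquad\text{on }[t_1,\tau].
\end{equation}
The barriers are the compact sets
\[
F_k:=\{(x,t)\in\cC\ |\ t\ge t_1,\ T_k(x)\le t-\eta(t),\ T_{k+1}(x)\ge t+\mu\eta(t)\}\subset\Omega^k .
\]
Only finitely many of them are non-empty. Let $(\tO^0,\tO^1,\tv)$ be a weak solution on $Q_\tau$ with $\ep$-close data. The comparison starts from the next lemma, which is proved in the Appendix.

\begin{lemma}\label{lem:initial}
There is $\ep_1>0$, depending only on the canonical solution, $R$ and $\tau$, such that $F_k\cap\{t=t_1\}\subset\tO^k$ for all $k$ whenever $\ep\le\ep_1$.
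\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
{\bf Step 1: the error in $v$.} Let $(x,t)\in\cC$ with $t\ge t_1$, and assume that $F_k\subset\tO^k$ at all times before $t$, for all $k$. Let $s\in[t_1,t)$, and choose $k$ with $T_k(x)\le s<T_{k+1}(x)$. If $(x,s)\notin F_k$, then
\[
0<T_k(x)\le s<T_k(x)+\eta(t)\qquad\text{or}\qquad T_{k+1}(x)-\mu\eta(t)<s<T_{k+1}(x)\le\tau+1 .
\]
Here we used $s\ge\eta(s)$, which follows from \eqref{small}. By \eqref{delta}, the two solutions are thus in the same phase at $(x,s)$ for all $s\in[0,t]$ outside a set of measure at most $t_1+N(1+\mu)\eta(t)\le C_1\eta(t)$. Together with \eqref{contr} and $\ep\le\delta\eta(t)$, this gives
\begin{equation}\label{err}
\int_0^t|{\bf 1}_{\Omega^1}-{\bf 1}_{\tO^1}|(x,s)\,ds\le C_1\eta(t),\qquad \max_{0\le s\le t}|v-\tv|(x,s)\le C_2\eta(t).
\end{equation}

{\bf Step 2: $F_k\subset\tO^k$ for all $k$.} Suppose not. By compactness we can choose $k$ and $(x,t)\in F_k\setminus\tO^k$ with $t$ minimal. By Lemma~\ref{lem:initial}, $t>t_1$. Write $\eta,\eta'$ for the values at $t$. From \eqref{err} and \eqref{bounds},
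\begin{equation}\label{speed}
|W(\tv(x,t))-W(v(x,s))|\le b(C_2+g_1\mu)\eta=\delta\eta'\qquad\text{if }s\geq0,\ |s-t|\le\mu\eta .
\end{equation}
In each of three cases we find a number $c<W_k(\tv(x,t))$ and, for all small $h>0$, a cone of speed $c$ over $[t-h,t]$ which contains $(x,t)$, has diameter $O(h)$, and has its base in $\tO^k$. Since $\tv$ is continuous, {\bf(C)} then gives $(x,t)\in\tO^k$, a contradiction.

{\bf Case 1:} $s:=T_k(x)=t-\eta$. Then $s>0$, so $(x,s)\in\Gamma_k\setminus S_k$ and $\omega:=W_k(v(x,s))\ge4\delta$. By \eqref{speed},
\[
W_k(\tv(x,t))\ge\omega(1-\eta'/4)>c:=\omega(1-\eta'/2).
\]
Since $W_k(v)\le0$ on $\Gamma_{k+1}$, \eqref{bounds} and \eqref{small} give $T_{k+1}(x)\ge s+4\delta/(bg_1)>t+\mu\eta$. Apply Lemma~\ref{lem:local}(i) at $(x,s)$ with the time step $h-\eta(t)+\eta(t-h)=(1-\eta'+o(1))h$. For small $h$ we obtain a point $y$ with
\[
T_k(y)\le t-h-\eta(t-h),\qquad |y-x|\le ch\le\Lambda h .
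\]
By the continuity of $T_{k+1}$, the point $(y,t-h)$ belongs to $F_k$, and hence to the open set $\tO^k$. As base we take $\oB(y,r)\times\{t-h\}$ with $r\in(0,h]$ small enough.

{\bf Case 2:} $T_k(x)<t-\eta$ and $s:=T_{k+1}(x)=t+\mu\eta$. Now $\omega:=W_{k+1}(v(x,s))\ge4\delta$, and \eqref{speed} gives
\[
W_k(\tv(x,t))\ge-\omega(1+\eta'/4)>c:=-\omega(1+\eta'/3).
\]
Let $c':=\omega(1+\eta'/2)$, so that $|c|<c'\le\Lambda$. Choose $\omega'\in(0,\omega)$ with $c'/\omega'<1+\mu\eta'$. By Lemma~\ref{lem:local}(ii), for small $h$ and $|y-x|\le c'h$,
\[
T_{k+1}(y)\ge s-c'h/\omega'\ge t-h+\mu\eta(t-h).
\]
By the continuity of $T_k$, the ball $\oB(x,c'h)\times\{t-h\}$ lies in $F_k$, and hence in $\tO^k$. We take it as the base.

{\bf Case 3:} $T_k(x)<t-\eta$ and $T_{k+1}(x)>t+\mu\eta$. For small $h$, the ball $\oB(x,\Lambda h)\times\{t-h\}$ lies in $F_k$. We take it as the base, with $c:=-\Lambda/2$.

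{\bf Step 3: conclusion.} By Step 2, \eqref{err} holds with $t=\tau$ for all $|x|\le R$. Since $\eta(\tau)\le e^{L\tau}\ep/\delta$, this proves \eqref{stab}.

If the two solutions have the same data, we may let $\ep\to0$ for each $R$, and we obtain $\tv=v$. A point with $T_k(x)<t<T_{k+1}(x)$ and $t\le\tau$ belongs to $F_k$ if $R$ is large and $\ep$ is small. Hence $\Omega^j\cap Q_\tau\subset\tO^j$ for $j=0,1$. Finally, let $(x,t)\in\Gamma_k$ with $0<t<\tau$. By Lemma~\ref{lem:local}(ii), the points just below it lie in $\Omega^{k-1}$, and those just above it lie in $\Omega^k$. So it belongs to neither of the disjoint open sets $\tO^0,\tO^1$. Thus the phases coincide for $t<\tau$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:stab}]
By Propositions~\ref{prop:exist} and \ref{prop:nondeg}, the canonical solution is a non-degenerate global weak solution. Proposition~\ref{prop:unique} gives its uniqueness and Theorem~\ref{thm:stab}, and Lemma~\ref{lem:1d} gives Theorem~\ref{thm:main}(ii).

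By Lemma~\ref{lem:local}(ii), the sets $\Gamma_k$ are disjoint, and $T_k$ is locally Lipschitz on the open set $\{0<T_k<\infty\}$. Let $x$ be a point of differentiability in this set, and let $\omega=|W(v(x,T_k(x)))|$. Part (ii) of that lemma gives $\omega|\nabla T_k(x)|\le1$. Part (i) gives
\[
h\le T_k(x)-T_k(y_h)\le\big(\omega|\nabla T_k(x)|+o(1)\big)h .
\]
By Rademacher's theorem, Theorem~\ref{thm:main}(i) follows.
\end{proof}

\subsection{The non-uniqueness of solutions}

At a point where an interface stops, an interface of the opposite type can be started.

\begin{proposition}\label{prop:nonunique}
If the canonical solution is degenerate, then there is a second global weak solution with the same data.
\end{proposition}

\begin{proof}
Let $P=(x^*,t^*)\in\Gamma$ satisfy $W(v(P))=0$. Choose $l$ with $P\in A_l\setminus A_{l+1}$. Then $P\in\Gamma_l$, $\theta(x^*)\le l$ and $\sigma_{l+1}(P)=0$. Keep $T_k$ and $w_k$ for $k\le l$. For $k>l$, repeat the recursion \eqref{Ak}, \eqref{wk}, with $S_{l+1}$ replaced by $S_{l+1}\cup\{P\}$ and the other sets $S_k$ unchanged. We mark the new objects by a prime.

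The enlarged starting set is still a closed subset of $A_l\cap\{\sigma_{l+1}\ge0\}$. So Steps 1 and 3 in the proof of Lemma~\ref{lem:T} apply without change. Part (ii) of that lemma persists, since only one set $S_k$ has been altered. Thus \eqref{canon} defines a new triple, and Lemma~\ref{lem:local} holds for it.

The initial phases are unchanged. Indeed, $\{T_k'=0\}=E_k$ for all $k$, except that $x^*$ is added for $k=l+1$ when $t^*=0$; and in that case $x^*$ already lies on $\partial\Omega_0$. If $t^*>0$, then $P\in\Gamma_l'\setminus S_l'$. Hence every point of $\Gamma'$ with $t>0$ lies in $\Gamma_k'\setminus S_k'$ for some $k$. The proof of Proposition~\ref{prop:exist} now shows that the new triple is a global weak solution.

We claim that $P\notin A'_{l+2}$. Otherwise, since $x^*\notin E_{l+2}$, we have $t^*>0$ and $P$ is the end of an $(l+2)$-path defined on $[0,t^*]$. Its graph lies in $A'_{l+1}$, which agrees with $A_{l+1}$ for $t<t^*$. Since $A_{l+1}$ is closed, $P\in A_{l+1}$, contrary to the choice of $l$.

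Thus $P\in A'_{l+1}\setminus A'_{l+2}$. For $t$ slightly larger than $t^*$, the point $(x^*,t)$ has the parity of $l$ as its phase in the canonical solution, and the parity of $l+1$ in the new one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Combine Propositions~\ref{prop:exist}, \ref{prop:unique} and \ref{prop:nonunique}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
{\bf Step 1: the data.} Choose $j\in\{0,1\}$ such that $p:=g(j,v_*)$ satisfies $|p|=\gamma$. For small $\tau>0$ define
\[
\rho(t):=1+\frac{bp}2(\tau-t)^2,\qquad \psi(s):=\Phi_j(s-\tau,\,v_*+ps)\qquad(0\le s,t\le\tau).
\]
The flow $\Phi_j$ is defined and smooth near $(0,v_*)$, for negative times as well. So $\rho$ and $\psi$ are positive for small $\tau$, and $\psi'\to g(j,v_*)+p=2p$ uniformly on $[0,\tau]$ as $\tau\to0$. Set
\[
\Omega_0:=B(0,\rho(0)),\qquad v_0(x):=\psi(\chi(|x|)),\qquad \chi(r):=\min\bigg\{\tau,\ \sqrt{\Big(\frac{2(r-1)}{bp}\Big)^+}\bigg\}.
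\]
We have $|\chi(r)-\chi(r')|\le\sqrt{2/(b\gamma)}\,|r-r'|^{1/2}$. The H\"older constant of $v_0$ is therefore at most
\[
(2\gamma+o(1))\sqrt{2/(b\gamma)}=K_*+o(1).
\]
Fix $\tau$ so small that this is less than $K$. On $\partial\Omega_0$ we have $v_0=\psi(\tau)=v_*+p\tau$, so {\bf(H1)} and {\bf(H2)} hold.

{\bf Step 2: the interface stops at time $\tau$.} Let $v$ solve
\begin{equation}\label{radial}
v_t=g({\bf 1}_{\{|x|<\rho(t)\}},v),\qquad v(\cdot,0)=v_0 .
\end{equation}
By \eqref{contr} and dominated convergence, $v$ is continuous as long as $\rho$ takes each value only finitely often. On $[0,\tau]$, the radius $\rho$ is strictly increasing if $j=0$, and strictly decreasing if $j=1$. In both cases, a point with $|x|=\rho(t)$ has been in phase $j$ during $[0,t)$. Since $\chi(\rho(t))=\tau-t$, at such a point
\[
v(x,t)=\Phi_j(t,\psi(\tau-t))=v_*+p(\tau-t),\qquad W(v(x,t))=-bp(\tau-t)=\rho'(t).
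\]
We thus have a radial classical solution on $Q_\tau$. Write $v(x,\tau)=\bar v(|x|)$. Then $\rho(\tau)=1$, $\rho'(\tau)=0$ and $\bar v(1)=v_*$.

{\bf Step 3: two continuations.} For $i=0,1$, put $f_i(r,t):=W_{i+1}(\Phi_i(t-\tau,\bar v(r)))$. By Peano's theorem, for some $T>\tau$ there are positive $C^1$ solutions of
\[
\rho_i'=(-1)^if_i(\rho_i,t)^+\quad\text{on }[\tau,T],\qquad\rho_i(\tau)=1 .
\]
The function $f_i(\rho_i(t),t)$ vanishes at $t=\tau$, and it is never negative. Indeed, on a maximal interval of negativity $\rho_i$ would be constant, so by {\bf(M)} this function could not decrease from its value $0$ at the left endpoint. By {\bf(M)} again, $\rho_i$ is constant on no interval. Hence $\rho_0$ is strictly increasing and $\rho_1$ is strictly decreasing.

Extend $\rho$ by $\rho_i$, and $v$ by \eqref{radial}. A point with $|x|=\rho_i(t)$ has been in phase $i$ during $[\tau,t)$. Thus $W(v(x,t))=(-1)^if_i(\rho_i(t),t)=\rho_i'(t)$ there. We obtain two radial classical solutions on $Q_T$ which differ at every $t>\tau$.

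By Lemma~\ref{lem:cw} and Proposition~\ref{prop:unique}, the canonical solution for these data must be degenerate. Proposition~\ref{prop:nonunique} then provides two global weak solutions.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:cw}]
Suppose that {\bf(C)} fails for $\Omega^j$ and a cone $Z$ with center $x_0$, radius $r(\cdot)$ and speed $c$. Let $(x,t)$ be a first contact point. It suffices to show that $W_j(v(x,t))\le c$.

For a piecewise classical solution, the curves through $(x,t)$ are outside $Z$ just before time $t$. So $x=x_0\pm r(t)$, and by reflection we may take the plus sign. The leftmost of these curves, $x_i$, has $\Omega^j$ on its left. We have $x_i(s)>x_0+r(s)$ for $s<t$ close to $t$, with equality at $s=t$. Hence $W_j(v(x,t))=x_i'(t)\le c$.

For a radial solution with $j=1$, we have $|x_0|+r(s)<\rho(s)$ for $s<t$, with equality at $s=t$. Hence $W_1(v(x,t))=\rho'(t)\le c$. If $j=0$, then $|x_0|-r(s)>\rho(s)$ for $s<t$, with equality at $s=t$. Hence $W_0(v(x,t))=-\rho'(t)\le c$.
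\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:1d}]
The sets $\Gamma_k$ are disjoint by Lemma~\ref{lem:local}(ii), so we can study each one separately. Assume $\Gamma_k\ne\emptyset$. The set $\{\theta=k\}$ is locally finite, and $\theta-k$ changes sign at each of its points. Let $I=(x_-,x_+)$ be a component of $\{\theta<k\}$, and put $t_I:=\sup_IT_k$.

A $k$-path from $S_k$ to a point $x\in I$ passes through all points between $x$ and a finite endpoint of $I$. Therefore $\{x\in I\ |\ T_k(x)>t\}$ is an interval $(p(t),q(t))$ for $0\le t<t_I$. Its endpoints start at $x_\mp$, and an infinite endpoint stays infinite because paths have locally bounded speed.

Suppose that $x_-$ is finite. Then $p$ is non-decreasing, and $T_k(p(t))=t$ by continuity. Let $t<t+h<t_I$, and consider a $k$-path from $S_k$ to $(p(t+h),t+h)$. At time $t$ it is outside $(p(t),q(t))$, and it never enters $(p(t+h),q(t+h))$. So it passes through $p(t)$ at some time in $[t,t+h]$. This shows that $p$ is Lipschitz on bounded intervals, and that
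\[
p(t+h)-p(t)\le(\omega+o(1))h,\qquad\omega:=W_k(v(p(t),t))>0 .
\]
Lemma~\ref{lem:local}(ii) gives $p(t+h)-p(t)\ge\omega'h$ for each $\omega'\in(0,\omega)$ and small $h$. Thus $p$ is $C^1$, with $p'=W_k(v(p,t))$. In the same way, $q'=-W_k(v(q,t))$ if $x_+$ is finite.

If $t_I<\infty$, then $I$ is bounded, and $p,q$ extend as $C^1$ functions to $[0,t_I]$. No $k$-path from $S_k$ enters $(p(t_I),q(t_I))$ before time $t_I$, so none is in this interval at time $t_I$. Since $T_k\le t_I$ on $I$, it follows that $p(t_I)=q(t_I)$.

Finally, if $x\in I$ and $T_k(x)=t<\infty$, then $x\in(p(s),q(s))$ for all $s<t$ but not for $s=t$. So $x=p(t)$ or $x=q(t)$. Hence $\Gamma_k$ consists exactly of the curves just described. By Lemma~\ref{lem:local}(ii), the phase next to such a curve is $\Omega^{k-1}$ on the side of $(p(t),q(t))$, and $\Omega^k$ on the other side.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:initial}]
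By \eqref{delta} and uniform continuity, there is $r_0\in(0,1)$ such that $W_l(v_0)\ge3\delta$ on $\oB(z,r_0)$ whenever $z\in B'$ and $\theta(z)=l\in\Z$. Such a ball contains no point with $\theta=l-1$, because $W_l(v_0)\le0$ there. So it lies in $E_{l-1}$, and {\bf(M)} gives $\sigma_l\ge3\delta$ on $\oB(z,r_0)\times[0,\infty)$. Straight paths from $(z,0)$ then show that
\begin{equation}\tag{A.1}\label{near}
T_l(y)\le|y-z|/\delta\qquad\text{for }y\in\oB(z,r_0).
\end{equation}
Put $\ell:=\ep+\Lambda t_1=\mu\ep$. We choose $\ep_1$ so that $\ell+5\ep\le r_0$ and $b(\ep+g_1t_1)<\delta$ for $\ep\le\ep_1$.

Let $(x,t_1)\in F_k$. Since $\eta(t_1)=t_1$, we have $T_k(x)=0$ and $T_{k+1}(x)\ge(1+\mu)t_1$. In particular $k\le\theta(x)<k+1$. The ball $\oB(x,\ell)\subset B'$ contains no point with $\theta=k+1$, since otherwise \eqref{near} would give $T_{k+1}(x)\le\ell/\delta=\mu t_1$.

Suppose first that this ball contains no point with $\theta=k$ either. Then a neighborhood of it lies in $\Omega_0^k$. By $\ep$-closeness, $\tO_0^{k+1}$ misses a neighborhood of $\oB(x,\Lambda t_1)$, and so $\oB(x,\Lambda t_1)\subset\tO_0^k$ by {\bf(H1)}. Condition {\bf(C)}, with this base and $c=-\Lambda/2$, gives $(x,t_1)\in\tO^k$.

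Suppose now that $\theta(z)=k$ for some $z\in\oB(x,\ell)$. Since $x\in\overline{\Omega_0^k}$, there are $y$ and $r\in(0,\ep]$ with $|y-x|\le2\ep$ and $\oB(y,r)\subset\tO_0^k$. Consider the cone of speed $2\delta$ over $[0,t_1]$ with this base. Its final radius is $r+2\ep$, so it contains $(x,t_1)$. It lies over $\oB(z,\ell+5\ep)\subset\oB(z,r_0)$, and on it
\[
W_k(\tv)\ge3\delta-b(\ep+g_1t_1)>2\delta .
\]
Again {\bf(C)} gives $(x,t_1)\in\tO^k$.
\end{proof}

\end{document}
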